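\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Proof of the Probabilistic Representation\\ of Solutions of the Forward Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $L$ be the generator of a possibly degenerate diffusion whose coefficients are smooth with bounded derivatives, and let $Y_t(\psi)$ be the image of a compactly supported distribution $\psi$ under its flow. Rajeev and Thangavelu showed that $Y_t(\psi)$ solves a linear stochastic partial differential equation and that $EY_t(\psi)$ solves $\partial_t\psi_t=L^*\psi_t$ in a Hermite--Sobolev space. We derive both statements from a single chain rule estimate on test functions. The proof also lowers the Hermite--Sobolev index by the dimension $d$. A separate short argument gives uniqueness for the forward equation without a monotonicity hypothesis.

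\section{Introduction}

When a tempered distribution is translated by a Brownian motion and then averaged, the result solves the heat equation \cite{RT03}. Rajeev and Thangavelu \cite{RT08} obtained the corresponding theorem for a general diffusion, with its flow in place of the translations. The purpose of this paper is to simplify their proof.

Let $\sigma=(\sigma_1,\dots,\sigma_r)$, where $\sigma_1,\dots,\sigma_r$ and $b$ are smooth vector fields on $\R^d$ whose derivatives of every order $\ge1$ are bounded. Let $X_t(x)$ solve
\begin{equation}\label{sde}
dX_t=\sum_{i=1}^r\sigma_i(X_t)\,dB^i_t+b(X_t)\,dt,\qquad X_0=x,
\end{equation}
and put
\[
L=\frac12\sum_{j,k}(\sigma\sigma^t)_{jk}\,\partial_j\partial_k+b\cdot\nabla,\qquad A_i=\sigma_i\cdot\nabla .
\]
A distribution $\psi$ with compact support, written $\psi\in\cE'$, is carried by the flow to the distribution $Y_t=Y_t(\psi)$ given by
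\begin{equation}\label{Y}
\la Y_t,\varphi\ra=\la\psi,\varphi\circ X_t\ra,\qquad \varphi\in C^\infty(\R^d).
\end{equation}
The main theorem of \cite{RT08} (Theorem 4.3 there, with Theorem 3.3; we use the arXiv numbering) says that $Y$ solves a stochastic partial differential equation and that $\psi_t=EY_t$ solves
\begin{equation}\label{fwd}
\partial_t\psi_t=L^*\psi_t,\qquad\psi_0=\psi .
\end{equation}
If $\psi$ has order $m$, the solutions are continuous in the Hermite--Sobolev space $S_{-p}$ for $p>\frac{5d}4+\frac m2$, and the equations hold in $S_{-q}$ for $q>[p]+2$. We prove all of this in the larger range
\begin{equation}\label{range}
p>\frac d4+\frac m2,\qquad q\ge p+1 .
\end{equation}

The proof in \cite{RT08} writes $\psi$ as a sum of derivatives of continuous functions and builds $Y_t$ from Bochner integrals of derivatives of Dirac masses. It then needs the boundedness and continuity of translations on $S_{-p}$, Mehler's formula, estimates for multiplication operators on $S_{-p}$ at a fixed compact support, and moment bounds from the general theory of flows. Later work builds on this construction or treats other data. Bhar \cite{B} considers constant $\sigma$, affine $b$ and integrable $\psi$. Bhar, Bhaskaran and Sarkar \cite{BBS} start from the solution of \cite{RT08} and study its supports, its mild form and its uniqueness for smooth data. Bhar, Bhaskaran and Nath \cite{BBN} obtain existence and uniqueness from a monotonicity inequality, for bounded $\sigma$ and data in spaces of positive index.

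We keep the outline of \cite{RT08}, which is to apply It\^o's formula, transpose, and take expectations. However, we use no representation of $\psi$ or $Y_t$, and we estimate no operator on $S_{-p}$. The operators stay on the test function, where the chain rule bounds $Y$, $A_i^*Y$ and $L^*Y$ at once; see \eqref{key}. The growth of the coefficients goes into one random constant, so supports need not be followed and $Y$ need not be localised. To move $\psi$ through an It\^o integral we approximate it by finite combinations of Dirac masses. The same lemma differentiates \eqref{sde} and so leads to the moments of the random constant. From the theory of flows we use only smoothness in $x$, which is already needed to write down \eqref{Y}.

The individual tools are classical, and our contribution is their arrangement. It\^o formulas for distributions moved by semimartingales and by flows go back to \"Ust\"unel \cite{U} and Kunita \cite{K94}; see Krylov \cite{Kr} for an approach through the stochastic Fubini theorem. The density of point evaluations used below is the basic fact about reproducing kernels. The moment bound is the usual Gronwall argument \cite{IW,K90}. Lemma \ref{hermite} is a Bernstein type inequality followed by dyadic summation, and the uniqueness proof is Holmgren's duality method.

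Section 2 contains the interchange lemma and the moment bound. Section 3 proves the estimate and the stochastic equation. Section 4 proves the representation (Theorem \ref{main}). It ends with a proof of uniqueness, which is not used elsewhere and which removes the monotonicity hypothesis from \cite[Theorem 4.4]{RT08}.

\section{Stochastic Flows}

We work with the augmented filtration $(\mathcal F_t)$ of the Brownian motion $(B^1,\dots,B^r)$, and we write $B^0_t=t$ and $\sigma_0=b$. Fix an arbitrary $T>0$. The letter $C$ denotes non-random constants that do not depend on $t\le T$, on $x$ or on the test function. Put
\[
|f|_{m,U}=\max_{|\alpha|\le m}\,\sup_{x\in U}|\partial^\alpha f(x)|,\qquad |f|_m=|f|_{m,\R^d}.
\]
If $\psi\in\cE'$ has order $m$ and $U$ is an open ball containing its support, then
\begin{equation}\label{order}
|\la\psi,f\ra|\le C|f|_{m,U},\qquad f\in C^\infty(\R^d).
\end{equation}
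By Sobolev's theorem, the Hilbert space $H=H^{m+d}(U)$ consists of $C^m$ functions, and
\begin{equation}\label{sob}
|f|_{m,U}\le C\|f\|_H .
\end{equation}

Call a random field $f_t(x)$ \emph{smooth} if it is adapted for each $x$ and if, for every $\omega$, all the derivatives $\partial_x^\alpha f_t(x)$ exist and are continuous in $(t,x)$. We quote the following from \cite[Theorem 4.6.5]{K90}; see also \cite[Chapter V, \S2]{IW}. On the exceptional null set we put $X_t(x)=x$.

\begin{theorem}\label{flow}
The solutions of \eqref{sde} have a version $X_t(x)$ that is a smooth field.
\end{theorem}

\begin{lemma}\label{swap}
Let $\psi\in\cE'$. For every smooth field $f$, the process $\la\psi,f_t\ra$ is continuous and adapted. If $f,g^0,\dots,g^r$ are smooth fields and $df_t(x)=\sum_{i=0}^r g^i_t(x)\,dB^i_t$ for each $x$, then
\[
d\la\psi,f_t\ra=\sum_{i=0}^r\la\psi,g^i_t\ra\,dB^i_t .
\]
\end{lemma}

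\begin{proof}
By \eqref{order} and \eqref{sob}, $\psi$ extends to a bounded functional on $H$. The evaluations $\delta_x$, $x\in U$, are also bounded on $H$. Only $0\in H$ is annihilated by all of them, so their span is dense in $H^*$. Choose $\psi^n$ in this span with $\psi^n\to\psi$ in $H^*$.

The lemma holds for $\psi^n$ by linearity. A smooth field satisfies $\sup_{t\le T}\|f_t\|_H<\infty$ for every $\omega$, so $\la\psi^n,f_t\ra\to\la\psi,f_t\ra$ uniformly on $[0,T]$. This gives the first assertion. The same convergence holds for each $g^i$, so the integrals converge in probability, which gives the second.
\end{proof}

We use the chain rule in the following form. For $\alpha\ne0$,
\begin{equation}\label{chain}
\partial^\alpha(g\circ X_t)=(\nabla g)(X_t)\cdot\partial^\alpha X_t+\cdots,
\end{equation}
where the dots stand for finitely many terms. Each is some $(\partial^\gamma g)(X_t)$, with $2\le|\gamma|\le|\alpha|$, times $|\gamma|$ factors $\partial^\beta X^j_t$ with $1\le|\beta|<|\alpha|$.

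\begin{proposition}\label{moments}
For every $m\ge0$ and every ball $U$, the random variable
\[
Z=1+\sup_{t\le T}|X_t|_{m,U}
\]
has moments of all orders. Moreover, for $\alpha\neq0$ and $\ell\ge2$,
\begin{equation}\label{mom}
\sup_{x\in\R^d}E\sup_{t\le T}|\partial^\alpha X_t(x)|^\ell<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and $\alpha$, and put $\xi_t=\partial^\alpha X_t(x)$. Apply Lemma \ref{swap} to \eqref{sde} with the distribution $f\mapsto\partial^\alpha f(x)$. This gives $d\xi_t=\sum_{i=0}^r\partial^\alpha(\sigma_i\circ X_t)(x)\,dB^i_t$. By linear growth if $\alpha=0$, and by \eqref{chain} otherwise, the integrands are bounded on $[0,T]$ by $C(|\xi_t|+R)$, where
\[
R=\Big(1+\sum_{1\le|\beta|<|\alpha|}\ \sup_{t\le T}|\partial^\beta X_t(x)|\Big)^{|\alpha|}.
\]
Let $\tau_n=\inf\{t:|\xi_t|\ge n\}$. By the Burkholder--Davis--Gundy and H\"older inequalities, the bounded function $v(t)=E\sup_{s\le t\wedge\tau_n}|\xi_s|^\ell$ satisfies $v(t)\le C\big(|\xi_0|^\ell+ER^\ell+\int_0^tv(s)\,ds\big)$. Using Gronwall's lemma and letting $n\to\infty$, we get
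\[
E\sup_{t\le T}|\xi_t|^\ell\le C\big(|\xi_0|^\ell+ER^\ell\big).
\]
For $\alpha=0$ the right side is $C(|x|^\ell+1)$. For $\alpha\ne0$ we have $|\xi_0|\le1$, and \eqref{mom} follows by induction on $|\alpha|$, for all $\ell$ together. Finally, \eqref{sob} and H\"older's inequality give
\[
EZ^\ell\le C+C\sum_{|\alpha|\le m+d}\int_UE\sup_{t\le T}|\partial^\alpha X_t(x)|^\ell\,dx<\infty.\qedhere
\]
\end{proof}

\section{The Flow Induced on Compactly Supported Distributions}

Let $\cS$ be the Schwartz space and $\cS'$ its dual. The Hermite functions $h_k$, $k\in\mathbb Z_+^d$, form an orthonormal basis of $L^2(\R^d)$, and
\begin{equation}\label{rec}
\partial_jh_k=\sqrt{k_j/2}\;h_{k-e_j}-\sqrt{(k_j+1)/2}\;h_{k+e_j}.
\end{equation}
An element of $\cS'$ is determined by its Hermite coefficients. For real $p$, the separable Hilbert space $S_p$ consists of the $u\in\cS'$ for which
\[
\|u\|_p^2=\sum_k(2|k|+d)^{2p}\la u,h_k\ra^2<\infty .
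\]
The norms $\|\cdot\|_p$ are continuous on $\cS$, and $|\la u,\varphi\ra|\le\|u\|_{-p}\|\varphi\|_p$. For these standard facts see \cite{I,T}.

\begin{lemma}\label{hermite}
Let $u_t\in\cS'$, $0\le t\le T$. Suppose that, for every $\varphi\in\cS$, the function $t\mapsto\la u_t,\varphi\ra$ is continuous and $|\la u_t,\varphi\ra|\le M|\varphi|_m$. If $p>\kappa:=\frac d4+\frac m2$, then $t\mapsto u_t$ is continuous in $S_{-p}$ and $\|u_t\|_{-p}\le CM$, where $C=C(d,m,p)$.
\end{lemma}

\begin{proof}
For $\nu\ge1$ put $\Pi_\nu u=\sum_{|k|\le\nu}\la u,h_k\ra h_k$, and let $f=\Pi_\nu u_t$. By \eqref{rec}, $\|\partial^\alpha f\|_0\le C_\alpha\nu^{|\alpha|/2}\|f\|_0$ for every $\alpha$. Any $g\in\cS$ satisfies
\[
g(x)^2\le\int_{\R^d}|\partial_1\cdots\partial_d(g^2)|\le\sum_{\alpha+\beta=(1,\dots,1)}\|\partial^\alpha g\|_0\|\partial^\beta g\|_0 .
\]
Taking $g=\partial^\gamma f$ with $|\gamma|\le m$, we get $|f|_m\le C\nu^\kappa\|f\|_0$. Hence $\|f\|_0^2=\la u_t,f\ra\le CM\nu^\kappa\|f\|_0$, that is, $\|\Pi_\nu u_t\|_0\le CM\nu^\kappa$. Therefore
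\[
\|\Pi_{2\nu}u_t-\Pi_\nu u_t\|_{-p}\le\nu^{-p}\|\Pi_{2\nu}u_t\|_0\le CM\nu^{\kappa-p}.
\]
The right side is summable over $\nu=1,2,4,\dots$. So the continuous functions $t\mapsto\Pi_{2^n}u_t$ converge uniformly in $S_{-p}$, and their norms are at most $CM$. The limit has the Hermite coefficients of $u_t$, so it is $u_t$.
\end{proof}

The coefficients of $L$ and $A_i$, and all their derivatives, are $O((1+|x|)^2)$. These operators therefore map $\cS$ continuously into itself, and their transposes $L^*$ and $A_i^*$ are defined on all of $\cS'$. From now on $\psi\in\cE'$ has order $m$, the process $Y$ is given by \eqref{Y}, and $p,q$ satisfy \eqref{range}.

\begin{proposition}\label{est}
Let $D$ be the identity, one of the $A_i$, or $L$, and let $j=0,1,2$ respectively. Then $D^*Y$ is a continuous adapted process in $S_{-p-j/2}$, and $\sup_{t\le T}\|D^*Y_t\|_{-p-j/2}$ has moments of all orders.
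\end{proposition}

\begin{proof}
Take $U$ as in \eqref{order} and $Z$ as in Proposition \ref{moments}. For $\varphi\in\cS$ and $|\gamma|\le m$ we have $|\partial^\gamma D\varphi(y)|\le C(1+|y|)^2|\varphi|_{m+j}$. Also $1+|X_t|\le Z$ on $U$. So \eqref{order} and the chain rule give
\begin{equation}\label{key}
|\la D^*Y_t,\varphi\ra|=|\la\psi,(D\varphi)\circ X_t\ra|\le C\,Z^{m+2}\,|\varphi|_{m+j},\qquad t\le T.
\end{equation}
By Lemma \ref{swap}, $\la D^*Y_t,\varphi\ra$ is continuous and adapted. Apply Lemma \ref{hermite} for each $\omega$, with $m+j$ and $p+j/2$ in place of $m$ and $p$. It shows that $D^*Y$ is continuous in $S_{-p-j/2}$, with norm at most $CZ^{m+2}$. The process is adapted because its Hermite coefficients are.
\end{proof}

Recall that if $G$ is a continuous adapted process in a separable Hilbert space and $E\int_0^T\|G_s\|^2ds<\infty$, then for $i\ge1$ the integral $\int_0^tG_s\,dB^i_s$ is a continuous martingale with mean zero. Like the Bochner integral, it commutes with bounded linear functionals \cite[Chapter 4]{DZ}.

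\begin{theorem}\label{spde}
Almost surely, for all $t\ge0$, the following holds in $S_{-q}$:
\begin{equation}\label{eqY}
Y_t=\psi+\sum_{i=1}^r\int_0^tA_i^*Y_s\,dB^i_s+\int_0^tL^*Y_s\,ds .
\end{equation}
\end{theorem}

\begin{proof}
The integrals exist in $S_{-q}$ by Proposition \ref{est}. For $\varphi\in\cS$ and each $x$, It\^o's formula reads
\begin{equation}\label{ito}
\varphi(X_t(x))=\varphi(x)+\sum_{i=1}^r\int_0^t(A_i\varphi)(X_s(x))\,dB^i_s+\int_0^t(L\varphi)(X_s(x))\,ds .
\end{equation}
Applying $\psi$ by Lemma \ref{swap}, we obtain \eqref{eqY} tested against $\varphi$. Now let $\varphi$ run through the countably many $h_k$.
\end{proof}

\section{Probabilistic Representations}

As in \cite{RT08}, an $S_{-p}$-valued solution of \eqref{fwd} is a continuous map $t\mapsto\psi_t$ from $[0,T]$ to $S_{-p}$ such that, for some $q>p$, the function $L^*\psi_s$ is Bochner integrable in $S_{-q}$ and
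\begin{equation}\label{int}
\psi_t=\psi+\int_0^tL^*\psi_s\,ds,\qquad 0\le t\le T .
\end{equation}

\begin{theorem}\label{main}
Let $\psi\in\cE'$ have order $m$, and let $p>\frac d4+\frac m2$. Then $\psi_t=EY_t(\psi)$ exists as a Bochner integral in $S_{-p}$ and is an $S_{-p}$-valued solution of \eqref{fwd}. For every $q\ge p+1$, the function $L^*\psi_t$ is continuous in $S_{-q}$ and \eqref{int} holds in $S_{-q}$.
\end{theorem}

\begin{proof}
By Proposition \ref{est} and dominated convergence, $EY_t$ and $EL^*Y_t$ exist and are continuous in $S_{-p}$ and $S_{-q}$ respectively. For $\varphi\in\cS$ we have $L\varphi\in\cS$, so
\[
\la EL^*Y_t,\varphi\ra=E\la Y_t,L\varphi\ra=\la\psi_t,L\varphi\ra .
\]
Thus $EL^*Y_t=L^*\psi_t$. The stochastic integrals in \eqref{eqY} have mean zero, again by Proposition \ref{est}. Taking expectations in \eqref{eqY} and using Fubini's theorem gives \eqref{int}.
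\end{proof}

\noindent{\bf Remark:} For $\psi=\delta_x$ we have $Y_t=\delta_{X_t(x)}$, and $\psi_t$ is the law of $X_t(x)$. Here the condition $p>d/4$ cannot be weakened, because $\delta_x\notin S_{-d/4}$ \cite[Theorem 4.1]{RT08}.

\medskip
This completes the proof of the representation theorem. We add that it describes every solution.

\begin{theorem}\label{unique}
For any real $p$, problem \eqref{fwd} has at most one $S_{-p}$-valued solution.
\end{theorem}

\begin{proof}
Put $P_t\varphi(x)=E\varphi(X_t(x))$. For integers $a,n\ge0$, let $w(x)=(1+|x|^2)^{-a}$ and $N(\varphi)=\max_{|\alpha|\le n}\sup|\partial^\alpha\varphi|/w$. These seminorms define the topology of $\cS$. Linear growth gives $|L(w^2)|+\sum_i|A_i(w^2)|\le Cw^2$. Hence $Ew(X_t(x))^2\le Cw(x)^2$, by It\^o's formula and Gronwall's lemma. Proposition \ref{moments} allows us to differentiate $P_t\varphi$ under the expectation. Then \eqref{chain}, the Cauchy--Schwarz inequality and \eqref{mom} give
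\[
N(P_t\varphi)\le CN(\varphi),\qquad t\le T .
\]
In particular $P_t$ maps $\cS$ into itself.

Taking expectations in \eqref{ito}, we get $P_t\varphi-P_s\varphi=\int_s^tP_\tau L\varphi\,d\tau$. Differentiation in $x$ under this integral shows that $N(P_t\varphi-P_s\varphi)\le C|t-s|N(L\varphi)$. Using this bound for $L\varphi$ in the same integral, we find
\[
N\big(P_t\varphi-P_s\varphi-(t-s)P_sL\varphi\big)\le C|t-s|^2N(L^2\varphi).
\]
So $t\mapsto P_t\varphi$ is differentiable in $\cS$, with derivative $P_tL\varphi$. The Markov property gives $P_{t+h}\varphi=P_h(P_t\varphi)$. Differentiating at $h=0$, we get $P_tL\varphi=LP_t\varphi$.

Let $u$ be an $S_{-p}$-valued solution. Fix $t\le T$ and $\varphi\in\cS$, and put $v_s=P_{t-s}\varphi$. Then
\[
\frac{\la u_{s+h},v_{s+h}\ra-\la u_s,v_s\ra}{h}
=\Big\la u_{s+h},\frac{v_{s+h}-v_s}{h}\Big\ra+\frac1h\int_s^{s+h}\la u_\tau,Lv_s\ra\,d\tau .
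\]
Since $u$ is continuous in $S_{-p}$ and $v$ is differentiable in $S_p$, the right side tends to $-\la u_s,Lv_s\ra+\la u_s,Lv_s\ra=0$ as $h\to0$. Hence $\la u_s,v_s\ra$ is constant on $[0,t]$. This gives $\la u_t,\varphi\ra=\la\psi,P_t\varphi\ra$, which determines $u_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. Bhar, Characterizing Gaussian flows arising from It\^o's stochastic differential equations, \emph{Potential Anal.} 46 (2017), 261--277.

\bibitem{BBN} S. Bhar, R. Bhaskaran and A. K. Nath, Existence and uniqueness of stochastic PDEs associated with the forward equations: an approach using alternate norms, arXiv:2308.10489.

\bibitem{BBS} S. Bhar, R. Bhaskaran and B. Sarkar, Solutions of SPDE's associated with a stochastic flow, arXiv:1706.06262.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

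\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{I} K. It\^o, \emph{Foundations of Stochastic Differential Equations in Infinite Dimensional Spaces}, SIAM, 1984.

\bibitem{Kr} N. V. Krylov, On the It\^o--Wentzell formula for distribution-valued processes and related topics, \emph{Probab. Theory Related Fields} 150 (2011), 295--319.

\bibitem{K90} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{K94} H. Kunita, Stochastic flows acting on Schwartz distributions, \emph{J. Theoret. Probab.} 7 (1994), 247--278.

\bibitem{RT03} B. Rajeev and S. Thangavelu, Probabilistic representations of solutions to the heat equation, \emph{Proc. Indian Acad. Sci. Math. Sci.} 113 (2003), 321--332.

\bibitem{RT08} B. Rajeev and S. Thangavelu, Probabilistic representations of solutions of the forward equations, \emph{Potential Anal.} 28 (2008), 139--162; arXiv:0706.3352.

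\bibitem{T} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, 1993.

\bibitem{U} A. S. \"Ust\"unel, A generalization of It\^o's formula, \emph{J. Funct. Anal.} 47 (1982), 143--152.

\end{thebibliography}
\end{document}
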